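\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf Knots in the templates of geodesic flows,\\ for every Euler number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The unit tangent bundle of a Hecke triangle orbifold embeds in a family of lens spaces indexed by an Euler number $b$. Pinsky found a template for the geodesic flow in the space with $b=0$, as a step towards identifying its knots. We study these knots for all cone orders and all $b$. For $|b|\ge2$ every link of closed geodesics is hyperbolic, and this threshold is optimal. For $|b|=1$ every such link is non-split and prime. For $b=0$ composite knots occur, except on the modular surface. The main tool is a Dehn filling theorem valid for cusped orbifolds of any topological type.

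\section{Introduction}
\subsection{Motivation}
The periodic orbits of a hyperbolic flow in dimension three can be laid out on a branched surface, the template of Birman and Williams \cite{BW2}. The knots it carries depend strongly on its embedding. Those of the Lorenz template are fibered \cite{BW1} and prime \cite{W}, while twisting one ear can produce every link \cite{Ghr}. Ghys \cite{Ghy} showed that the closed geodesics of the modular surface are the Lorenz knots, once the unit tangent bundle is viewed as a trefoil complement.

Pinsky \cite{P} considered the orbifold $\O_{p,q}$, a sphere with one cusp and cone points of orders $p$ and $q$. Its unit tangent bundle is a knot complement in each of the lens spaces
\[
L_b=L\big(p+q-pq(b+1),\,1-p(b+1)\big),\qquad b\in\Z,
\]
where $b$ is the Euler number. Her main theorem describes a template in $L_0$ for $p=2$ and $q$ odd. She asked which properties of modular knots survive, and proposed primeness as the next step.

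Dehornoy \cite{D} then constructed templates for all hyperbolic orbifolds, and proved that for $p=2$ any two closed geodesics link negatively in $L_0$. Dehornoy and Pinsky \cite{DP} found a template with two ribbons for every triangle orbifold. So a template is available in every $L_b$, but these works do not determine its knot types for $b\ne0$.

Inside the unit tangent bundle itself, filling geodesics are known to have hyperbolic complements; see \cite{FH,CR} and, for Anosov flows, \cite{FPS}. Thurston's Dehn surgery theorem then makes a given link hyperbolic in $L_b$ for large $|b|$, with a threshold depending on the link. We will see that the threshold $2$ works for all links and all $p,q$ at once.

\subsection{Description of results}
A \emph{geodesic link} is a finite nonempty union of periodic orbits of the geodesic flow. A link is \emph{prime} if its exterior contains no essential annulus with meridional boundary.

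\begin{thm}\label{A}
Let $2\le p\le q$ and $q\ge3$.
\begin{enumerate}
\item If $|b|\ge2$, every geodesic link of $\O_{p,q}$ has hyperbolic complement in $L_b$.
\item If $|b|=1$, every geodesic link is prime in $L_b$, and its exterior is irreducible and boundary-irreducible. For $b=-1$ and $p\ge3$, some closed geodesics are torus knots.
\item If $b=0$ and $(p,q)\ne(2,3)$, every nontrivial Lorenz knot is, up to mirror image, a connected summand of a closed geodesic that is nonzero in $H_1(L_0)$.
\end{enumerate}
\end{thm}

Together with \cite{W}, this settles the primeness question for every $p,q,b$: all closed geodesics are prime in $L_b$ if and only if $b\ne0$ or the orbifold is the modular surface. In particular, primeness in the lens space fails for the embedding used in \cite{P}. For $b\neq0$ no closed geodesic lies in a ball, so the template neither contains a Lorenz template in a ball nor is universal.

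Now let $\O=\Gamma\backslash\H$ be any orientable hyperbolic orbifold of finite area with at least one cusp. Each cusp gives a toral end of $UT\O$. This end has a preferred slope $\mu$, formed by the tangent vectors to a closed horocycle. We call a geodesic link $K$ \emph{two-way} if every geodesic of $\H$ is crossed by lifts of $K$ both from left to right and from right to left.

\begin{thm}\label{B}
Let $K$ be a two-way geodesic link, and let $Y$ be obtained by Dehn filling all the ends of $UT\O$. Let $\Delta$ be the minimum, over the ends, of the intersection number of the filling slope with $\mu$.
\begin{enumerate}
\item If $\Delta\ge1$, the exterior of $K$ in $Y$ is irreducible and boundary-irreducible.
\item If $\Delta\ge1$, then $K$ is prime in $Y$, unless some geodesic joining two cusps is crossed, in one of the two directions, by exactly one lift of $K$.
\item If $\Delta\ge2$, then $Y\setminus K$ is hyperbolic.
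\end{enumerate}
\end{thm}

By Lemma \ref{twoway}, the hypothesis holds for every geodesic link of $\O_{p,q}$, and for every filling system of geodesics on any $\O$ taken with both orientations. For example, every modular link is hyperbolic after any non-integral surgery on the trefoil.

\begin{rem}
In (1), ``two-way'' cannot be weakened to ``filling''. Replace the three cusps of a pair of pants by regular points, which gives $\Delta=1$. The figure-eight geodesic becomes a plane curve whose tangent omits a direction, so its lift lies in a ball in $\R P^3$. We do not know whether some larger bound on $\Delta$ works for all filling links. Nor do we classify the non-hyperbolic links for $|b|=1$.
\end{rem}

The proof cuts the link complement into tetrahedra and solid tori. The tetrahedra come from maximal rectangles, as in the Agol--Gu\'eritaud construction of veering triangulations \cite{A,Gu,LMT}. The new point is the structure at a cusp, where we find a solid torus with two sharp curves of slope $\mu$, whatever the link. We then apply the normal surface count of Casson and Lackenby \cite{L1,L2}, in the version for blocks of Futer and Gu\'eritaud \cite{FG}. That such curves control all other fillings is a familiar idea in sutured manifold theory \cite{Ga,Ta,DR}.

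\subsection*{Organization of the paper}
Section 2 treats two-way links in the space of geodesics. In \S3 we construct the decomposition, and in \S4 we prove Theorem \ref{B}. In \S5 we return to Hecke triangle groups and their templates and prove Theorem \ref{A}.

\section{Hyperbolic geometry}
\subsection{The space of geodesics}
An oriented geodesic of $\H$ is a pair $(x,y)$ of distinct points of $\partial\H$, its origin and its end. These pairs form an open annulus $\G$. The lifts of $K$ form a closed discrete $\Gamma$-invariant set $\K\subset\G$, whose points we call \emph{punctures}. Since $\Gamma$ is discrete, distinct punctures have distinct $x$ coordinates and distinct $y$ coordinates, and no coordinate is a parabolic point.

Put $X=UT\O\setminus K$, and let $\hat X$ be its preimage in $UT\H$. Then $\hat X\cong(\G\setminus\K)\times\R$.

Two points of $\partial\H$ cut it into open arcs $I$ and $J$, and we call $I\times J$ a \emph{lozenge}. Thus $K$ is two-way exactly when every lozenge contains a puncture.

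\subsection{Two-way links}
We say that $K$ is \emph{filling} if each complementary region of its projection is a disc with at most one cone point or cusp.

\begin{lem}\label{twoway}
Suppose that $K$ is filling and that its projection is null-homologous in the open surface underlying $\O$. Then $K$ is two-way, and each geodesic joining two cusps is crossed equally often in the two directions. These hypotheses hold for every geodesic link of $\O_{p,q}$.
\end{lem}

\begin{proof}
The projection bounds a compact $2$-chain. Its multiplicity lifts to a bounded function $w$ on the complement of the lifts in $\H$. This function vanishes near the cusps and increases by one whenever we pass to the left of a lift. The statement on geodesics joining cusps follows.

Suppose a geodesic $g$ is not crossed in one of the two directions. Then $w$ is monotone along $g$, so $g$ is crossed finitely often. Each complementary region in $\H$ is convex, and is either bounded or has a single parabolic point at infinity. So both ends of $g$ are parabolic. Then $w$ vanishes at both ends and $g$ is not crossed at all. This puts $g$ in the closure of one region, which is impossible.

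The surface underlying $\O_{p,q}$ is a plane, so the homological condition holds. Each boundary circle of a regular neighborhood of the projection bounds a disc with at most one cone point or cusp. Such a disc contains no closed geodesic, so $K$ is filling.
\end{proof}

From now until the end of \S4, $K$ is two-way. The next lemma is a variant of the results of \cite{FH,CR,FPS}. We prove it because our links may contain both orientations of a geodesic.

\begin{lem}\label{hyp}
The manifold $X$ is hyperbolic.
\end{lem}

\begin{proof}
The cover $\hat X$ is irreducible, so $X$ is too. The group $\pi_1X$ is an extension of $\Gamma$ by the free group $\pi_1(\G\setminus\K)$. By Thurston's theorem \cite{Th}, it suffices to show that every subgroup $A\cong\Z^2$ is peripheral. Abelian subgroups of $\Gamma$ and of a free group are cyclic. So $A$ contains an essential loop $\sigma$ of $\G\setminus\K$, and maps onto an infinite cyclic group $\langle\gamma\rangle$ preserving the free homotopy class of $\sigma$.

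Call a \emph{track} the orbit, under the one-parameter group containing $\gamma$, of a puncture not fixed by $\gamma$. Tracks are disjoint proper lines in $\G$, cut by the punctures into arcs. For such an arc $e$, the arcs $\gamma^ne$ leave every compact set. The geometric intersection number therefore satisfies $i(\sigma,e)=i(\sigma,\gamma^ne)=0$. Hence $\sigma$ can be homotoped off any finite set of tracks.

If $\gamma$ is hyperbolic, take a track in each of the two lozenges determined by its axis. They cut $\G$ into two discs, each containing one fixed point of $\gamma$. If $\gamma$ is parabolic and fixes $\infty$, take a track with $x<y$ and one with $x>y$. They cut $\G$ into two discs and an annulus. The core of this annulus is the loop of geodesics through a point high in the cusp.

Choose a compact core annulus $Z\subset\G$ containing $\sigma$ and these fixed points or this loop. Add the tracks through the punctures in $Z$, and fill in the punctures outside $Z$. The resulting surface deformation retracts to $Z\setminus\K$. We conclude that $\sigma$ is homotopic to $\delta^n$, where $\delta$ is a small loop around a puncture fixed by $\gamma$, or the above loop in the cusp fixed by $\gamma$.

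After conjugating, $\sigma=\delta^n$, and $\delta$ lies in a peripheral subgroup $\Pi$ whose image contains $\gamma$. An element of $A$ differs from an element of $\Pi$ by an element of the free group commuting with $\delta^n$, that is, by a power of $\delta$. So $A\subset\Pi$.
\end{proof}

\section{The unit tangent bundle}
\subsection{Boxes}
A \emph{box} is a set $R=I\times J\subset\G$, where $I,J$ are disjoint nondegenerate closed arcs. The two arcs between them are the \emph{gaps} of $R$. The diagonals of the ideal quadrilateral spanned by $I$ and $J$ meet at a point, from which $I$ and $J$ subtend opposite angles of size $2\rho$. The unit vector $v$ bisecting the angle of $J$ is the \emph{center} of $R$. The map $R\mapsto(v,\rho)$ is an equivariant homeomorphism from the space of boxes to $UT\H\times(0,\pi/2)$.

A box is \emph{empty} if it has no puncture in its interior. It \emph{touches} the punctures on its boundary, and it is \emph{tight} if it is empty and touches at least one. Each closed side of a box contains at most one puncture.

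As $\rho$ increases, the boxes with center $v$ grow strictly from the geodesic through $v$ to a lozenge. Since $K$ is two-way, each $v\in\hat X$ is the center of exactly one tight box, which varies continuously with $v$. \emph{We identify $\hat X$ with the space of tight boxes.}

\subsection{Boxes near a cusp}
Let $c$ be a parabolic point. Move it to $\infty$ so that its stabilizer is generated by translation by $1$. Write $|I|_c\in(0,\infty]$ for the Euclidean length of an arc.

Each puncture spans an interval in $\R$, of length at most some constant $H$. Call it \emph{rightward} if $x<y$ and \emph{leftward} otherwise. Vertical geodesics are crossed in both directions, so the interiors of the intervals of either kind cover $\R$. By periodicity there is $\varepsilon>0$ such that any interval of length at most $\varepsilon$ lies in the interior of one of each kind.

Since $\K$ is discrete, the rightward intervals that are maximal under inclusion form a periodic sequence $U_c=\{u_i\}_{i\in\Z}$. Both endpoints increase with $i$, consecutive intervals overlap, and every rightward interval lies in some $u_i$. The leftward intervals give a sequence $D_c=\{d_j\}$ in the same way.

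There are finitely many orbits of parabolic points, so we may use the same $H$ and $\varepsilon$ for all of them. Choose a large $h>H$ that is not, for any $c$, the distance between two endpoints of intervals in $U_c\cup D_c$. Set
\[
V_c=\{R\in\hat X:\min(|I|_c,|J|_c)\ge h\},
\]
and let $T_c\subset V_c$ be the subset where the minimum equals $h$.

\begin{lem}\label{cusp}
For large $h$ the sets $V_c$ lie over disjoint horoballs, and each contains all vectors based in a smaller horoball. A box in $V_c$ touches only punctures of $U_c\cup D_c$. Moreover, $T_c$ is the disjoint union of the following four sets.
\begin{enumerate}
\item Two lines $\ell_+$ and $\ell_-$, consisting of the boxes that touch both $U_c$ and $D_c$. On $\ell_+$ we have $c\in\operatorname{int}I$ and $|J|_c=h$. On $\ell_-$ we have $c\in\operatorname{int}J$ and $|I|_c=h$. On each line, the boxes touching a given pair $u_i,d_j$ form a connected set.
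\item An open strip between $\ell_+$ and $\ell_-$, consisting of the boxes that touch only $U_c$. Those touching both $u_i$ and $u_{i+1}$ form an arc from $\ell_+$ to $\ell_-$. These arcs cut the strip into discs, one for each $u_i$.
\item A similar strip for $D_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be a box with $|I|_c,|J|_c\ge h$. Let $G$ be the gap with $I$ on its left, and $G'$ the other gap. Since $h>H$, a rightward puncture lies in $R$ exactly when its interval contains $G$. It lies in the interior of $R$ exactly when the interior of its interval contains $G$. The same holds for leftward punctures and $G'$. So an empty such box touches only $U_c\cup D_c$, and its gaps are longer than $\varepsilon$.

The diagonals of this box are vertical lines or semicircles of radius at least $h/2$. A point at height $t$ on a diagonal is within horizontal distance $2t^2/h$ of one of its feet. The feet are more than $\varepsilon$ apart, so the center has height at least $\frac12\sqrt{\varepsilon h}$.

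Conversely, an arc of length $r$ subtends an angle at most $2r/t$ from height $t$. A tight box has a gap of length at most $H$. So if its center has large height $t$, then $\rho$ is close to $\pi/2$ and $|I|_c,|J|_c\ge\rho t$. This proves the first assertion.

Write $G=[g_1,g_2]$ and $u_i=[x_i,y_i]$. The gaps for which an empty box touches $U_c$ form the boundary $\mathcal U$ of the region $\bigcup_i\{g_1\ge x_i,\ g_2\le y_i\}$. This is a staircase line along which $g_1$ and $g_2$ are nondecreasing. The gaps $[x_{i+1},y_i]$ cut it into intervals, one for each $u_i$. Likewise we get a staircase $\mathcal D$ of gaps $G'=[g_1',g_2']$.

The boxes of $T_c$ touching both families are the pairs in $\mathcal U\times\mathcal D$ with $g_1'=g_2+h$ or $g_1=g_2'+h$. By the choice of $h$, neither equation matches a segment on which one side is constant with a segment on which the other is. So each defines a monotone line in $\mathcal U\times\mathcal D$. This gives (1).

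Now fix $G\in\mathcal U$ and start from the box with $|I|_c=|J|_c=h$. Enlarge $I$, or else enlarge $J$, until the box touches $D_c$. This gives an open arc joining $\ell_+$ to $\ell_-$. As $G$ runs over $\mathcal U$, these arcs fiber the set of boxes in $T_c$ touching only $U_c$. This proves (2), and (3) is symmetric.
\end{proof}

It follows that the complement in $UT\O$ of the interiors of the images of the $V_c$ is compact. Hence:
\begin{equation}\label{rho}
\text{outside the sets $V_c$, the function $\rho$ is bounded away from $\pi/2$.}
\end{equation}

\subsection{The decomposition}
We use cells whose boundaries are ideally triangulated, with each face labelled \emph{top} or \emph{bottom}. An edge of a cell is \emph{sharp} if it lies between a top face and a bottom face, and \emph{flat} otherwise.

\begin{prop}\label{dec}
The manifold $Y\setminus K$ is a union of finitely many ideal tetrahedra and of one solid torus, called a \emph{block}, for each cusp. The core of a block is the core of the filling. The following hold.
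\begin{enumerate}
\item Each gluing identifies a top face with a bottom face.
\item A tetrahedron has two top faces and two bottom faces.
\item The top and the bottom of a block are annuli of slope $\mu$, with no ideal vertices in their interiors.
\item Around each edge, exactly two of the dihedral corners are flat.
\item In the cover $\hat X$, the ideal vertices are the punctures, and those of the block at $c$ are $U_c\cup D_c$. Each face $\tau$ has an empty box $I_\tau\times J_\tau$ touching its three vertices. Passing from a bottom face of a tetrahedron to a top face strictly enlarges $I_\tau$. For the block at $c$, we have $c\in\operatorname{int}I_\tau$ on top faces and $c\in\operatorname{int}J_\tau$ on bottom faces.
\end{enumerate}
\end{prop}

\begin{proof}
For a puncture $k$, let $\Phi_k$ be the set of tight boxes that touch $k$ and are not interior to any $V_c$. The sets $\Phi_k$ and $V_c$ cover $\hat X$. Let $W$ be the set of points lying in at least two of them. We show that $W/\Gamma$ is a special spine of $X$, and then pass to the dual triangulation.

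Step 1: the local structure of $W$. Near a tight box, use the inward displacements of the four sides as coordinates on the space of boxes. To each touched puncture $k$ associate a function $\phi_k$. It is the displacement of the side containing $k$, or the larger of the two displacements if $k$ is a corner. Nearby boxes are tight exactly when $\min_k\phi_k=0$, and such a box touches $k$ when $\phi_k=0$.

Different $\phi_k$ involve disjoint sets of variables, so they extend to a system of topological coordinates. If $m$ punctures are touched, the partition of $\hat X$ is therefore modelled on the facets of $[0,\infty)^m\times\R^{4-m}$.

On $T_c$ we also need the function $\min(|I|_c,|J|_c)-h$. If only one length equals $h$, then by the choice of $h$ one endpoint of that arc is not a coordinate of a touched puncture. If both equal $h$, the same is true of both endpoints of the gap containing $c$. In either case this function can serve as a further coordinate. Thus $W$ is everywhere modelled on the standard partition of $\R^3$ into at most four regions.

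Step 2: the strata of $W$ are open cells. For strata in $T_c$ this is Lemma \ref{cusp}. For a box $R$ in any other stratum, let $R_0\subset R$ be the smallest box containing the $m\ge2$ touched punctures. Exactly $4-m$ of them are corners of $R_0$. We recover $R$ by moving outwards, at each of these corners, at most one of the two adjacent sides. This gives $4-m$ real parameters. Moving the sides back towards $R_0$ keeps us in the stratum. So the stratum is an open star-shaped subset of $\R^{4-m}$.

Step 3: the complementary regions are products. Normalize a puncture as $k=(0,\infty)$ and put $z=-1/y$. The boxes containing $k$ are then the rectangles in the $(x,z)$-plane that contain the origin and lie in $\{xz>-1\}$.

Apply homotheties centered at the origin to a box of $\Phi_k$. Shrinking moves it off all other punctures and strictly decreases all finite lengths. Under expansion $\rho$ tends to $\pi/2$, so by \eqref{rho} the box first meets another puncture or some $T_c$. Hence $\Phi_k\cong\partial\Phi_k\times(0,1]$, equivariantly for the stabilizer of $k$.

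By Lemma \ref{cusp}, $T_c$ projects to a torus that separates the two ends of a product neighborhood of the cusp in $UT\O$. So $V_c$ projects to a product neighborhood of the cusp.

The set $W/\Gamma$ is compact, so it is a special spine. It is therefore dual to an ideal triangulation of $X$ \cite[\S1.1]{M}. As the $V_c$ are disjoint, a tetrahedron has at most one vertex at a cusp. The tetrahedra with a vertex at a given cusp form a cone, without its apex, over the triangulated torus dual to the cell structure of $T_c$. Dehn filling turns this cone into the block.

Step 4: top and bottom. Each remaining face $\tau$ is dual to a one-dimensional stratum outside the $T_c$. Let $I_\tau\times J_\tau$ be the box $R_0$ of Step 2. The stratum consists of this box, its extensions in the $J$ direction, and its extensions in the $I$ direction. Orient it upwards from the former to the latter. This coorients $\tau$ and gives (1).

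Each remaining tetrahedron is a box with a puncture inside each side. Its bottom faces are the two containing both punctures that determine $J$. Its top faces are the two containing both punctures that determine $I$. This gives (2) and the monotonicity in (5).

One leaves $V_c$ from a vertex of $\ell_+$ by shrinking $J$. So the faces dual to vertices of $\ell_+$ are top faces of the block, and those dual to vertices of $\ell_-$ are bottom faces. By Lemma \ref{cusp}, each family forms a strip bounded by the edges $u_iu_{i+1}$ and $d_jd_{j+1}$. Each face has vertices in both $U_c$ and $D_c$, which gives the rest of (5).

Along $\ell_+$ we have $c\notin J$, so the center never points at $c$. A closed curve in the cusp that avoids the vectors pointing at $c$ is a multiple of $\mu$. This gives (3).

Step 5: flat corners. Let $e$ be an edge in $\hat X$, with smallest box $I_e\times J_e$. This box lies in no $V_c$. Consider its \emph{widenings}, the empty boxes $I\times J_e$ with $I\supset I_e$. The union of two widenings is a widening.

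The edge $e$ is flat in the bottom of a tetrahedron exactly when the box of that tetrahedron is a widening with both moving sides stopped by punctures.

The edge $e$ is flat in the bottom of the block at $c$ exactly when some widening lies in $V_c$. Indeed, if the cell dual to $e$ meets $\ell_-$, shrinking $J$ to $J_e$ gives such a widening. Conversely, suppose one exists. Then $|J_e|_c\ge h>|I_e|_c$, and some widening has $|I|_c=h$. The $y$ coordinates of the two vertices of $e$ are the ends of $J_e$. Since $h>H$, one vertex is in $U_c$ and the other in $D_c$, so this widening lies on $\ell_-$. By Lemma \ref{cusp}(1), $e$ occurs only once in the bottom of this block.

If no widening lies in any $V_c$, then by \eqref{rho} both sides are stopped by punctures, and we get exactly one tetrahedron and no block. Otherwise $c$ is unique, because the $V_c$ are disjoint, and there is no tetrahedron. So $e$ is flat in the bottom of exactly one cell. Exchanging $I$ and $J$ gives the same for tops, and (4) follows.
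\end{proof}

\section{Dehn fillings}
Assume $\Delta\ge1$. Truncating the ideal vertices decomposes the exterior $E$ of $K$ in $Y$.

\subsection{Normal surfaces}
A surface transverse to the decomposition is \emph{normal} if no component lies in one cell and it meets the faces only in arcs of the following kind. No arc returns to the side it starts from, and no arc in a truncated triangle joins two adjacent sides. Here the truncation polygons count as faces.

We use the standard normalization theorem \cite[Theorem 2.8]{FG}, whose proof needs only that the cells are irreducible and the faces are discs. If $E$ is reducible, it contains a normal sphere. If $E$ is irreducible but boundary-reducible, it contains a normal disc. Otherwise, an essential surface is normal once it minimizes, in its isotopy class, the number of components of its intersection with the open faces.

A \emph{piece} of a normal surface $F$ is a component $P$ of its intersection with a cell. A \emph{corner} of $P$ is a point where $\partial P$ crosses a sharp edge, or an arc of $\partial P$ in $\partial E$. We regard the latter as a passage through an ideal vertex. Between consecutive corners, $\partial P$ stays in the top or in the bottom of the cell. Let $\nu(P)$ be the number of corners.

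Give the pieces angle $0$ at sharp edges, $\pi$ at flat edges, and $\pi/2$ at the ends of arcs in $\partial E$. By Proposition \ref{dec}(4), the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\chi(F)=\sum_P\Big(\chi(P)-\frac{\nu(P)}2\Big).
\end{equation}
An \emph{edge bigon} is a piece that cuts off a neighborhood of an edge.

\begin{lem}\label{discs}
Let the piece $P$ be a disc.
\begin{enumerate}
\item We have $\nu(P)\ge2$. If $P$ is a meridian disc of a block, then $\nu(P)\ge2\Delta$.
\item Suppose $P$ has exactly two corners, both at ideal vertices. If its two arcs are both in the top or both in the bottom, or if one of them is parallel to a sharp edge, then $P$ is an edge bigon.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary of a meridian disc meets each of the two sharp curves at least $\Delta$ times, and each meeting is a corner. The boundary of any other disc lifts to a closed curve in the universal cover of the boundary of the cell. There, each component of the top or bottom consists of triangles glued along a tree. A normal arc in it never recrosses an edge. So it cannot close up, nor return to the ideal vertex it starts from. A single corner on a sharp edge is also impossible, since it exchanges top and bottom. This proves (1).

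In (2), $P$ is not a meridian disc, since otherwise its boundary would be homotopic into an annulus of slope $\mu$. So its two arcs lift with the same endpoints. If they lie in the same tree of triangles and the endpoints are not joined by an edge, they leave an endpoint through the same triangle. This contradicts normality. So in all cases the endpoints are joined by an edge. Both arcs are parallel to it, and by normality they lie on opposite sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1) and (3)]
Every term of \eqref{GB} is nonpositive. So there is no normal sphere or disc, which proves (1).

Let $\Delta\ge2$, and let $F$ be an essential torus or annulus in normal form. Every term of \eqref{GB} vanishes. So each piece in a block is a disc that is not a meridian disc, or an annulus without corners. The boundary curves of such an annulus are normal curves in the top or bottom, so they have slope $\mu$. The annulus is therefore incompressible in the solid torus, and hence boundary-parallel.

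We can thus isotope $F$ off the cores of the blocks, into $X$. It is incompressible there, so by Lemma \ref{hyp} it is boundary-parallel in $X$. Then in $E$ it is boundary-parallel or bounds a solid torus, a contradiction. Thurston's theorem \cite{Th} gives (3).
\end{proof}

\subsection{Meridional annuli}
\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $F$ be an essential meridional annulus that minimizes its intersection with the faces. By \eqref{GB}, every piece meeting $\partial F$ is a disc with two corners.

Step 1: $\partial F$ is monotone. Suppose an arc of $\partial F$ in some cell joins two top faces, or two bottom faces. The other corner of its piece cannot exchange top and bottom either. By Lemma \ref{discs}(2), the piece is an edge bigon around a flat edge $e$.

Follow $F$ around $e$ in both directions. By the same lemma, we meet edge bigons until we reach the other flat corner of $e$. So $F$ contains a strip parallel to $e$ that passes through every corner around $e$ except one. By normality, any sheet between this strip and $e$ is a parallel strip. Pushing the innermost strip across $e$ reduces the intersection with the faces, a contradiction. So a component of $\partial F$, suitably oriented, crosses every face upwards.

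Step 2: a lozenge with one puncture. This component is a meridian, so it lifts to a closed loop in $\hat X$. All the faces it crosses have a common ideal vertex $k$. Use the coordinates $(x,z)$ at $k$ from Step 3 of Proposition \ref{dec}. For nonzero reals $c,c'$, let $Q(c,c')$ be the open rectangle with opposite corners $(0,0)$ and $(c,-1/c')$.

The arc $I_\tau$ grows strictly across each tetrahedron, so the loop must pass through blocks. Let $c_1,\dots,c_m$ be their parabolic points, in cyclic order. We have $k\in U_{c_i}\cup D_{c_i}$, and the maximality of $k$ says precisely that $Q(c_i,c_i)$ contains no puncture.

When the loop leaves the block at $c_i$, we have $c_i\in I_\tau$. This remains true up to the face through which it enters the next block, and that face has $c_{i+1}\in J_\tau$. The box of this face contains $(c_i,-1/c_{i+1})$ and the origin. Therefore
\[
Q(c_i,c_{i+1})\cap\K=\emptyset\qquad\text{and}\qquad c_i/c_{i+1}<1.
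\]
By the inequality, $|c_i|$ increases as long as the sign of $c_i$ does not change. So both signs occur.

Let $c_+>0$ be the largest $c_i$ and $c_-<0$ the smallest. The successor $c'$ of $c_+$ satisfies $c_-\le c'<0$. Hence $Q(c_+,c_-)\subset Q(c_+,c')$ contains no puncture. The same argument applies to $Q(c_-,c_+)$.

Apart from the coordinate axes, the four rectangles $Q(c_\pm,c_\pm)$ and $Q(c_\pm,c_\mp)$ make up the lozenge of geodesics that start in $(c_-,c_+)$ and end outside $[c_-,c_+]$. Its only puncture is $k$. So the geodesic joining $c_-$ and $c_+$ is crossed in this direction exactly once.
\end{proof}

\section{Templates for Hecke triangle groups}
\subsection{The lens spaces}
We recall the description in \cite[\S3]{P}; see also \cite[\S2]{DP}. A geodesic $l$ from the cusp to itself cuts $\O_{p,q}$ into two halves, the quotients of a regular ideal $p$-gon and $q$-gon. When $p=2$ the $p$-gon degenerates, and we thicken it to a thin strip.

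The unit tangent bundles of the halves are solid tori, whose cores are the singular fibers $\alpha$ and $\beta$. Orient these, the regular fiber $f$, and $\mu$ counterclockwise. In homology,
\[
p\alpha=q\beta=f,\qquad \alpha+\beta+\mu=f .
\]
The space $L_b$ is the filling along $\mu+bf$, so $\Delta=|b|$. The two solid tori form its Heegaard splitting of genus one.

Lemma \ref{twoway} and Theorem \ref{B} now give Theorem \ref{A}(1), as well as the irreducibility statements in Theorem \ref{A}(2).

A closed geodesic that crosses $l$ exactly twice advances $i$ sides counterclockwise in the $p$-gon and $j$ sides clockwise in the $q$-gon. Here $1\le i<p$ and $1\le j<q$. We call it $K_{ij}$. Pulling its two arcs to the cone points shows that
\[
[K_{ij}]=i\alpha-j\beta .
\]
The pairs $(p-1,1)$ and $(1,q-1)$ give the peripheral classes $\pm\mu$, and every other pair gives a closed geodesic.

\subsection{Euler number $\pm1$}
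\begin{lem}\label{short}
If some geodesic joining two cusps is crossed exactly once in one direction by the lifts of $K$, then $K$ is one of the $K_{ij}$.
\end{lem}

\begin{proof}
For distinct parabolic points $c,c'$, let $d(c,c')$ be the number of lifts of $K$ separating them. By Lemma \ref{twoway}, $d\ge2$, and the hypothesis says that the value $2$ is attained. Among the geodesics attaining it, choose $g=c_1c_3$ of least length outside a fixed invariant family of disjoint horoballs.

Suppose $g$ crosses a translate $c_2c_4$. Considering each lift of $K$ separately gives
\[
d(c_1,c_2)+d(c_3,c_4)\le d(c_1,c_3)+d(c_2,c_4)=4,
\]
so both terms on the left equal $2$. Let $\lambda_{ij}$ be the exponential of half the truncated length of $c_ic_j$. Ptolemy's relation gives $\lambda_{12}\lambda_{34}<\lambda_{13}\lambda_{24}$. So one of $c_1c_2$ and $c_3c_4$ is shorter than $g$, a contradiction.

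Thus $g$ is simple. The only simple geodesic from the cusp to itself is $l$. Every closed geodesic crosses $l$ at least twice, so $K$ is a single $K_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
By Theorem \ref{B}(2) and Lemma \ref{short}, it remains to prove primeness for $K_{ij}$. In the Klein model centered at a cone point, an arc of $K_{ij}$ is a straight chord. It lies in the meridian disc formed by the vectors with the same Euclidean direction. So $K_{ij}$ meets each Heegaard solid torus in one trivial arc.

A composite knot in such a genus one, one-bridge position in a lens space is the connected sum of a core of a Heegaard solid torus and a two-bridge knot in $S^3$ \cite{H}. The Heegaard torus is unique up to isotopy \cite{BO}. So if $K_{ij}$ were composite, it would be homologous to $\pm\alpha$ or $\pm\beta$.

For $b=-1$ we have $\beta=-\alpha$, and $\alpha$ has order $p+q$. Also $[K_{ij}]=(i+j)\alpha$ with $2\le i+j\le p+q-2$, so this does not happen.

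For $b=1$ we have $\beta=(2p-1)\alpha$, and $\alpha$ has order $N=2pq-p-q$. Then
\[
-[K_{ij}]=\big(j(2p-1)-i\big)\alpha,\qquad p\le j(2p-1)-i\le N-p .
\]
So $[K_{ij}]\ne\pm\alpha$, and by symmetry $[K_{ij}]\ne\pm\beta$. This proves primeness.

Finally let $b=-1$ and $p\ge3$. The space $L_{-1}$ is the unit tangent bundle of the orbifold obtained by replacing the cusp with a regular point. Round the corners of the two polygons in their Klein models. This orbifold is then the union of the quotients of two smooth convex discs, glued along a circle.

Remove the two circles of vectors tangent to this seam. Over each half, what remains is the product of the annulus of oriented chords with an interval. The two products form an annulus bundle over a circle, and $K_{ij}$ is a section of it. So $K_{ij}$ is isotopic into the torus formed by the core circles of the annuli, which is a Heegaard torus.
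\end{proof}

\subsection{Euler number zero}
Here we use the template itself, in the form of \cite{Ghy,P,D}. Opening the cusp does not change the isotopy type of a geodesic link. It adds two periodic orbits over the boundary of the convex core, and both have slope $\mu$.

Take as a section the vectors that cross $l$ into the $p$-gon, and collapse the stable direction. The resulting template has one branch line and ears $E_{ij}$, for $1\le i<p$ and $1\le j<q$. Each ear covers the whole branch line and preserves its orientation. The ears leave in the order of the forward endpoints of their geodesics, and they arrive stacked in the order of the backward endpoints. The two boundary orbits are extreme for both orders. So they bound the leftmost and rightmost ears, which arrive as the two outer sheets.

\begin{proof}[Proof of Theorem \ref{A}(3)]
In $L_0$ the boundary orbits bound disjoint meridian discs of the filling torus, and these discs meet the template only along their boundaries. Let $B$ be a regular neighborhood of the two extreme ears, the branch line, and these discs. Then $B$ is a ball in which the two ears form the standard Lorenz template, up to mirror image. The two ears represent zero in $H_1(L_0)$.

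In $H_1(L_0)$ we have $\alpha=(q-1)\beta$, and $\beta$ has order $pq-p-q>1$. So the ear $E_{1,q-2}$ represents $\beta\ne0$. In particular it is not extreme, and it leaves and arrives between the two extreme ears.

Draw a nontrivial Lorenz knot $\Lambda$ on the two extreme ears, and let $\sigma$ be its rightmost strand on the left ear. Slide the initial point of $\sigma$ along the branch line to the entrance of $E_{1,q-2}$. It passes no other point of $\Lambda$. Now replace $\sigma$ by a strand of $E_{1,q-2}$ with the same terminal point. The result is an embedded curve carried by the template. It is isotopic to the closed geodesic $K$ with the same itinerary, and $[K]=\beta$.

This curve meets $B$ in a single arc. No strand of the left ear lies to the right of $\sigma$. So the ends of the arc can be joined in $\partial B$ by an arc running parallel to $\sigma$, on the side of the left ear that faces the other sheets. The closed curve obtained is isotopic in $B$ to $\Lambda$. Thus $\Lambda$ is a connected summand of $K$.
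\end{proof}

\begin{thebibliography}{99}
\bibitem{A} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011).
\bibitem{BW1} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology 22 (1983).
\bibitem{BW2} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems II: knot holders for fibered knots}, Contemp. Math. 20 (1983).
\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).
\bibitem{CR} T. Cremaschi and J. A. Rodr\'iguez-Migueles, \emph{Hyperbolicity of link complements in Seifert-fibered spaces}, Algebr. Geom. Topol. 20 (2020).
\bibitem{D} P. Dehornoy, \emph{Geodesic flow, left-handedness and templates}, Algebr. Geom. Topol. 15 (2015).
\bibitem{DP} P. Dehornoy and T. Pinsky, \emph{Coding of geodesics and Lorenz-like templates for some geodesic flows}, Ergodic Theory Dynam. Systems 38 (2018).
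\bibitem{DR} C. Delman and R. Roberts, \emph{Persistently foliar composite knots}, Algebr. Geom. Topol. 21 (2021).
\bibitem{FPS} S. Fenley, T. Pinsky and M. Shannon, \emph{Hyperbolicity of complements of orbits in Anosov flows}, arXiv:2607.28139.
\bibitem{FH} P. Foulon and B. Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. 17 (2013).
\bibitem{FG} D. Futer and F. Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. Lond. Math. Soc. 98 (2009).
\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987).
\bibitem{Ghr} R. Ghrist, \emph{Branched two-manifolds supporting all links}, Topology 36 (1997).
\bibitem{Ghy} \'E. Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol. I, Eur. Math. Soc., 2007.
\bibitem{Gu} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).
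\bibitem{H} C. Hayashi, \emph{Satellite knots in 1-genus 1-bridge positions}, Osaka J. Math. 36 (1999), 711--729.
\bibitem{L1} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem{L2} M. Lackenby, \emph{Taut ideal triangulations of 3-manifolds}, Geom. Topol. 4 (2000).
\bibitem{LMT} M. Landry, Y. Minsky and S. J. Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems 43 (2023).
\bibitem{M} S. Matveev, \emph{Algorithmic Topology and Classification of 3-Manifolds}, Springer, 2003.
\bibitem{P} T. Pinsky, \emph{Templates for geodesic flows}, arXiv:1103.4499 (references are to this version); Ergodic Theory Dynam. Systems 34 (2014), 211--235.
\bibitem{Ta} S. A. Taylor, \emph{Exceptional surgeries on knots with exceptional classes}, Bol. Soc. Mat. Mex. 20 (2014).
\bibitem{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).
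\bibitem{W} R. Williams, \emph{Lorenz knots are prime}, Ergodic Theory Dynam. Systems 4 (1984).
\end{thebibliography}

\end{document}
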